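\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\FMD}{$\cF$-\textsc{Minor Deletion}}

\title{A tight algorithm for Feedback Vertex Set and for hitting minors parameterized by rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Many classical problems can be solved in time $2^{O(k^2)}n^{O(1)}$ on graphs of rank-width $k$, and Bergougnoux, Korhonen, and Nederlof [STACS 2023] gave evidence that the exponent has to be quadratic. The right constant in the exponent has remained open, although its analogues for treewidth and clique-width are known for many problems. For \FVS, Ganian and Hlin\v{e}n\'y [DAM 2010] achieved time $2^{5k^2+O(k)}n^{O(1)}$.

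We show that the right constant for \FVS\ is $1$. Given a rank decomposition of width $k$, our deterministic algorithm takes time $2^{k^2+O(k\log k)}n^{O(1)}$. Conversely, time $2^{(1-\varepsilon)k^2}n^{O(1)}$, even for linear rank-width, would give a $(2-\varepsilon')^N m^{O(1)}$ time algorithm for the satisfiability of Boolean formulas with $N$ variables and size $m$.

The same constant governs a large class of problems. The algorithm solves weighted \FMD\ for every finite family $\cF$, and the lower bound holds whenever all graphs in $\cF$ are $2$-connected. This includes \textsc{Vertex Planarization} and \textsc{Treewidth-$\eta$ Deletion} for every $\eta\ge1$. The main step is to show that the three cuts meeting at a node of the decomposition can be described together with $k^2+O(k\log k)$ bits, essentially no more than a single cut needs.
\end{abstract}

\section{Introduction}

How much information must cross a cut when a hard problem is solved along a graph decomposition? For treewidth there is often an exact answer. A line of work started by Lokshtanov, Marx, and Saurabh~\cite{LMS} matches the running times of dynamic programming algorithms with conditional lower bounds, down to the base of the exponential. \FVS\ has been a benchmark for this program. At width $k$, its parameter dependence is $3^k$ for treewidth~\cite{CNPPRW} and $6^k$ for clique-width~\cite{BK26}. Each bound was matched by a lower bound under the Strong Exponential-Time Hypothesis (SETH).

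\emph{Rank-width}, introduced by Oum and Seymour~\cite{OS}, measures a cut by the rank of its adjacency matrix over $\F$. It is bounded on the same graph classes as clique-width, but it can be exponentially smaller. It can also be approximated within a constant factor in single-exponential time~\cite{Oum}. This makes it a natural parameter for dense graphs, and it is natural to ask for equally precise bounds.

\paragraph{State of the art.}
Given a rank decomposition of width $k$, Bui-Xuan, Telle, and Vatshelle~\cite{BTV} solve \textsc{Independent Set} in time $2^{k^2/2+O(k)}n^{O(1)}$ and \textsc{Dominating Set} in time $2^{3k^2/4+O(k)}n^{O(1)}$. Ganian and Hlin\v{e}n\'y~\cite{GH} solve \FVS\ in time $2^{5k^2+O(k)}n^{O(1)}$. Bergougnoux and Kant\'e~\cite{BK21} obtain time $2^{O(k^2)}n^{O(1)}$ for a wide range of problems with connectivity and acyclicity constraints.

Bergougnoux, Korhonen, and Nederlof~\cite{BKN} ruled out time $2^{o(k^2)}n^{O(1)}$ for \textsc{Independent Set}, \FVS, and two further problems under the Exponential-Time Hypothesis (ETH). Liu and Meng~\cite{LM} extended this to several domination problems. These results address the order of the exponent and leave its constant open.

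Recent preprints~\cite{Ant,OAI} announce subexponential algorithms for CNF formulas of bounded width, and thereby refute ETH and SETH. We use neither hypothesis. Our lower bound starts from formulas of arbitrary shape, in the spirit of~\cite{AHVW,Lampis}. \emph{Formula-SETH} states that for no $\varepsilon>0$ can the satisfiability of Boolean formulas with $N$ variables and size $m$ be decided in time $2^{(1-\varepsilon)N}m^{O(1)}$. It is implied by the same statement for CNF formulas of unbounded width, and the announced algorithms do not refute it.

\paragraph{Hitting minors.}
Let $\cF$ be a fixed finite non-empty family of non-empty graphs. \FMD\ asks for a minimum set of vertices whose deletion leaves no member of $\cF$ as a minor. \FVS\ is the case $\cF=\{K_3\}$, and \textsc{Vertex Planarization} is the case $\cF=\{K_5,K_{3,3}\}$. Baste, Sau, and Thilikos~\cite{BST} solve all these problems in time $2^{O(k\log k)}n^{O(1)}$ at treewidth $k$. They are fixed-parameter tractable in the rank-width by the theorem of Courcelle, Makowsky, and Rotics~\cite{CMR}, which gives no useful bound on the parameter dependence.

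\begin{table}[t]
\centering
\begin{tabular}{l|cc}
\FVS & parameter dependence & reference\\
\hline
treewidth & $3^k$ & \cite{CNPPRW}\\
clique-width & $6^k$ & \cite{BK26}\\
rank-width, previously & $2^{5k^2+O(k)}$ & \cite{GH}\\
rank-width, this work & $2^{k^2+O(k\log k)}$ & Theorems~\ref{thm:upper} and~\ref{thm:lower}
\end{tabular}
\caption{Running times, up to polynomial factors, given a decomposition of width $k$.}
\label{tab:bounds}
\end{table}

\paragraph{Our work.}
We determine the constant for \FVS\ (see Table~\ref{tab:bounds}), and for \FMD\ whenever the forbidden minors are $2$-connected. As is usual for bounds of this precision, the decomposition is part of the input.

\begin{theorem}\label{thm:upper}
For every $\cF$ there is a deterministic algorithm that, given a graph with non-negative integer vertex weights and a rank decomposition of width $k$, solves weighted \FMD\ in time $2^{k^2+O(k\log k)}n^{O(1)}$, where $n$ is the size of the input.
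\end{theorem}

\begin{theorem}\label{thm:lower}
Let every graph in $\cF$ be $2$-connected, with at least three vertices. Suppose that unweighted \FMD\ can be solved in time $2^{ck^2}n^{O(1)}$ given a linear layout of width $k$. Then the satisfiability of Boolean formulas with $N$ variables and size $m$ can be decided in time $2^{cN+O(\sqrt N\log N)}m^{O(1)}$. In particular, Formula-SETH implies $c\ge1$.
\end{theorem}

Under Formula-SETH, the optimal dependence on both rank-width and linear rank-width is therefore $2^{(1+o(1))k^2}$ for deletion to forests, to outerplanar graphs, to planar graphs, to graphs of treewidth at most $\eta\ge1$, and to $K_r$-minor-free graphs for $r\ge3$. The forbidden minors affect only the lower-order term. The lower bound needs some condition on $\cF$, since $\cF=\{K_2\}$ is \textsc{Vertex Cover}, where the constant is at most $1/2$~\cite{BTV}.

\paragraph{Further related work.}
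Several ingredients of our proofs come from earlier work. Indexing partial solutions by subspaces goes back to~\cite{BTV,GH}. That an induced forest crosses a simple cut in a small pattern is used in~\cite{BK21,JKT}. That the rank of a cut in a minor-free graph bounds its number of neighborhoods linearly is due to Fomin, Oum, and Thilikos~\cite{FOT}. We use the small representatives of Baste, Sau, and Thilikos~\cite{BST} as a black box; for \FVS\ they are elementary. Storing quadratically many variables in vertices whose adjacency is an inner product is the idea behind the reductions in~\cite{BKN}. The use of Barrington's theorem in such reductions follows~\cite{AHVW,Lampis}. The new parts are the joint description of three cuts (Lemma~\ref{lem:cover}) and an encoding of $(1-o(1))k^2$ variables at width $k+O(1)$.

\paragraph{Organization.}
Section~\ref{sec:tech} outlines the proofs, and Section~\ref{sec:pre} collects notation and known results. Section~\ref{sec:states} defines the states of our dynamic program, and Section~\ref{sec:merge} shows how to merge them. We prove Theorem~\ref{thm:upper} in Section~\ref{sec:algo} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conc} lists open problems.

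\section{Technical contribution}\label{sec:tech}

This section is informal. We work with the set $F$ of vertices that are kept, so $G[F]$ is $\cF$-minor-free.

\subparagraph{One cut.}
At a cut of rank $k$, the vertices on one side are vectors in a space of dimension $k$. Since $G[F]$ is sparse, its vertices on this side have only $O(k)$ distinct neighborhoods in the rest of $F$. We describe the situation by two objects.

The \emph{frame} is a graph on $O(k)$ vertices that records how these classes attach to the other side. Together with everything we need to know about minors, it costs $O(k\log k)$ bits. The \emph{template} says which vectors may be used for each class. It consists of a subspace $R$ and one coset of $R$ per class. The linear relations among the cosets are those of a sparse matrix, so $k$ cosets determine all others. If $\dim R=r$, a template therefore costs about $r(k-r)+k(k-r)\le k^2$ bits.

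\subparagraph{Three cuts.}
The difficulty lies at an inner node of the decomposition. Trying all pairs of templates of the two children would take time about $2^{2k^2}$. Instead, we describe the solution in two stages. Let $\rho$ be the rank of the adjacency matrix between the two children.

The first stage fixes only how the children see each other. This takes place in dimension $\rho$ and costs at most about $\rho^2$ bits. The second stage names at most $k$ vertices whose vectors span the solution as seen from outside the node. If the first stage was as expensive as possible, then it has already revealed $\rho$ bits of each such vertex. The total is then
\[
\rho^2+k(k-\rho)\le k^2 .
\]
If the first stage reveals less, it is also cheaper, and we show that the saving pays for the second stage.

This description does not determine the templates of the children. It yields larger ones, which admit every vector that behaves correctly towards both other sides. We therefore close each table under enlarging the subspace $R$, one dimension at a time.

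\subparagraph{The lower bound.}
We force the solution to contain $k$ vertices with vectors $x_1,\dots,x_k$, attached so that any additional connection between two of them creates a forbidden minor. A later vertex with vector $b\ne0$ is adjacent to those $x_i$ with $\langle x_i,b\rangle=1$. If the $x_i$ form a basis, this vertex can be kept only if $b$ belongs to the dual basis. The dual basis can thus be read any number of times, and it holds almost $k^2$ bits.

It remains to force the $x_i$ to be independent without increasing the width. Each $x_i$ comes with a witness $y_i$ satisfying $\langle x_i,y_i\rangle=1$. The inner product that is used for reading also checks that $y_i$ is orthogonal to $x_1,\dots,x_{i-1}$.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and $[a]=\{1,\dots,a\}$. Vector spaces are over $\F$. A space of dimension $d$ has at most $4\cdot2^{r(d-r)}$ subspaces of dimension $r$. They can be listed with polynomial delay through their reduced echelon forms.

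Fix $\cF$, and let $\cC$ be the class of $\cF$-minor-free graphs. Let $h\ge2$ bound the number of vertices of every graph in $\cF$. A graph in $\cC$ has no $K_h$ minor and hence no $K_{h,h}$ subgraph. There is an integer $\delta$ such that every graph $H\in\cC$ has at most $\delta|V(H)|$ edges~\cite{Mader}. Membership in $\cC$ can be tested in polynomial time~\cite{RS}. All hidden constants may depend on $\cF$.

Let $G=(V,E(G))$ be the input graph, with adjacency matrix $A$ and weights $w$. A \emph{solution} is a set $F\subseteq V$ with $G[F]\in\cC$. We seek a solution of maximum weight.

A \emph{rank decomposition} is a rooted binary tree whose leaves are the vertices of $G$. (The usual unrooted tree is rooted by subdividing an edge.) For a node $t$, let $V_t$ be the set of leaves below $t$. For $v\in V_t$, let $a_t(v)$ be the row of $v$ in $A[V_t,V\setminus V_t]$, and let $U_t$ be the span of these rows. The \emph{width} is $\max_t\dim U_t$. We write $k\ge2$ for an upper bound on it.

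A \emph{linear layout} is an ordering of $V$. Its width is the largest rank of $A[P,V\setminus P]$ over all prefixes $P$. A layout of width $k$ yields a rank decomposition of width at most $k$.

The following lemma is well known (cf.~\cite{FOT}).

\begin{lemma}\label{lem:nbh}
If $H\in\cC$ and $Q\subseteq V(H)$, then the vertices outside $Q$ have $O(|Q|)$ distinct non-empty neighborhoods in $Q$.
\end{lemma}
\begin{proof}
Start with the edgeless graph on $Q$ and scan the vertices $v\notin Q$. If $v$ has two neighbors in $Q$ that are not yet joined, join them and mark $v$. The resulting graph is a minor of $H$, so at most $\delta|Q|$ vertices are marked. It is also $2\delta$-degenerate, so it has at most $4^\delta|Q|$ non-empty cliques. The neighborhood in $Q$ of an unmarked vertex is a clique.
\end{proof}

A \emph{boundaried graph} has a distinguished set $B$ of named vertices, its boundary. The other vertices are \emph{inner}. Two boundaried graphs $H,K$ are \emph{compatible} if they have the same boundary and induce the same graph on it. In this case $H\oplus K$ is their disjoint union with the two copies of the boundary identified. Compatible graphs $H,H'$ are \emph{equivalent} if
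\[
H\oplus K\in\cC\iff H'\oplus K\in\cC
\]
for all $K$ compatible with them. Taking $K=H[B]$ shows that either both lie in $\cC$ or neither does.

\begin{theorem}[Baste, Sau, and Thilikos~\cite{BST}]\label{thm:bst}
There is a constant $c_0$ such that every boundaried graph in $\cC$ with boundary $B$ is equivalent to one with at most $c_0(|B|+1)$ vertices.
\end{theorem}

This is their linear bound on the size of minimum representatives. They prove it for a finer equivalence, which preserves all minors up to a fixed size. For forests it suffices to repeatedly delete inner vertices of degree at most one and contract edges between two inner vertices of degree two.

\begin{lemma}\label{lem:sig}
Fix a graph on a boundary $B$ with $|B|=O(k)$. Every boundaried graph $H\in\cC$ with this boundary graph can be given a \emph{signature}, computable in time $2^{O(k\log k)}|V(H)|^{O(1)}$, such that two graphs are equivalent if and only if their signatures agree. There are $2^{O(k\log k)}$ signatures.
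\end{lemma}
\begin{proof}
Let $\mathcal K$ consist of the compatible graphs in $\cC$ with at most $c_0(|B|+1)$ vertices, with inner vertices numbered consecutively. They have $O(k)$ edges, so $\mathcal K$ has size $2^{O(k\log k)}$ and can be listed in this time. Let the signature of $H$ be $\{K\in\mathcal K: H\oplus K\in\cC\}$.

Equivalent graphs have the same signature. Conversely, let $H,H'$ have the same signature, and let $K$ be compatible with them. If $K\notin\cC$, then neither $H\oplus K$ nor $H'\oplus K$ is in $\cC$. Otherwise we can replace $K$ by an equivalent member of $\mathcal K$, on which $H$ and $H'$ agree. Finally, every $H$ is equivalent to a member of $\mathcal K$, so there are at most $|\mathcal K|$ signatures.
\end{proof}

\section{Templates and frames}\label{sec:states}

Let $C$ be a constant depending only on $\cF$, to be fixed in Lemma~\ref{lem:natural}. A \emph{label set} is a subset $L\subseteq[Ck]$. A \emph{labeled set} at a node $t$ is a set $X\subseteq V_t$ with a map $\ell\colon X\to L\cup\{0\}$. We often omit $\ell$ from the notation.

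A binary matrix is \emph{sparse} if it has at most $Ck$ rows, at most $Ck$ columns, and at most $Ck$ ones. There are $2^{O(k\log k)}$ sparse matrices. In a matrix indexed by labels, the label $0$ always stands for a zero row or column.

\subsection{Templates}

\begin{definition}
A \emph{template} at $t$ with label set $L$ is a pair $\tau=(R,(c_j)_{j\in L})$, where $R$ is a subspace of $U_t$ and each $c_j$ is a coset of $R$ in $U_t$. We put $c_0=R$. A labeled set $X$ \emph{fits} $\tau$ if $a_t(v)\in c_{\ell(v)}$ for all $v\in X$. We write $\tau\le\tau'$ if $c_j\subseteq c'_j$ for all $j\in L\cup\{0\}$.

The template is \emph{admissible} if there are a sparse matrix $M$, with rows $M_j$ for $j\in L$ and with $q\le k$ columns, and a linear map $\lambda\colon\F^q\to U_t/R$ such that $\lambda(M_j)=c_j$ for all $j\in L$.
\end{definition}

\begin{lemma}\label{lem:count}
There are at most $2^{k^2+O(k\log k)}$ admissible templates at each node. If $\tau$ is admissible and $\tau\le\tau'$, then $\tau'$ is admissible, and every set that fits $\tau$ fits $\tau'$.
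\end{lemma}
\begin{proof}
Fix $L$, $M$, and $r=\dim R$. There are at most $4\cdot2^{r(k-r)}$ choices for $R$ and at most $2^{k(k-r)}$ choices for $\lambda$. The product is $4\cdot2^{k^2-r^2}$. For the second statement, compose $\lambda$ with the quotient map $U_t/R\to U_t/R'$. The last statement is immediate.
\end{proof}

\subsection{Frames}

\begin{definition}
A \emph{frame} $\Gamma$ is a graph on a subset of $[Ck]$ with at most $Ck$ edges. Its vertices are partitioned into \emph{pins}, \emph{bundles}, and \emph{ports}, and bundles are adjacent only to ports. Its label set consists of the pins and the bundles.

A labeled set $X$ is \emph{$\Gamma$-labeled} if it uses this label set, every pin is the label of exactly one vertex, and these vertices induce the same graph in $G$ as the pins do in $\Gamma$. We identify each pin with its vertex.

The boundaried graph $H_\Gamma(X)$ arises from $G[X]$ by adding the ports, with the edges that $\Gamma$ has among them. A port $z$ is adjacent to $v\in X$ if and only if $z\ell(v)$ is an edge of $\Gamma$. The boundary consists of the pins and the ports.
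\end{definition}

There are $2^{O(k\log k)}$ frames. For a fixed frame $\Gamma$, all graphs $H_\Gamma(X)$ are compatible.

\subsection{The frame and the template of a solution}

Fix a solution $F$ and a node $t$. Put $F_t=F\cap V_t$ and $Z_t=F\setminus V_t$.

\begin{definition}\label{def:natural}
Vertices of $F_t$ without a neighbor in $Z_t$ get label $0$. Partition the other vertices of $F_t$ into \emph{classes} according to their neighborhoods in $Z_t$. A class is \emph{large} if it has at least $h$ vertices, and \emph{small} otherwise. Each large class gets one label, which is a bundle. Each vertex of a small class gets its own label, which is a pin. The ports are the vertices of $Z_t$ that are adjacent to a large class.

The graph $\Gamma_t$ has the edges of $G$ among the pins and ports, and it joins each bundle to the neighbors of its class in $Z_t$. We name its vertices by $1,2,\dots$ in an arbitrary fixed way. We write $L_t$ for its label set and $\ell_t$ for the labeling of $F_t$.

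Let $Y_t$ be the span of $\{a_t(v):v\in F_t\}$, and let $R_t$ consist of the vectors in $Y_t$ that vanish on $Z_t$. The template $\tau_t$ has subspace $R_t$, and its coset for label $j$ is $a_t(v)+R_t$, where $v$ is any vertex with label $j$.
\end{definition}

The cosets are well defined because vertices with equal labels have equal neighborhoods in $Z_t$. The set $F_t$ fits $\tau_t$. Moreover, $H_{\Gamma_t}(F_t)$ is the subgraph of $G$ induced by $F_t$ and the ports, so it lies in $\cC$.

Choose $Q_t\subseteq Z_t$ whose columns form a basis of the column space of $A[F_t,Z_t]$. Then $|Q_t|\le k$. A vector of $Y_t$ vanishes on $Z_t$ if and only if it vanishes on $Q_t$. Let $M_t$ be the matrix whose row $j\in L_t$ is the adjacency vector to $Q_t$ of a vertex with label $j$. Restriction to $Q_t$ is thus an isomorphism from $Y_t/R_t$ to $\F^{Q_t}$, and it maps the coset of $j$ to row $j$ of $M_t$.

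Now let $t$ be an inner node. We use the indices $1$ and $2$ for its children. Whether $u\in F_1$ and $v\in F_2$ are adjacent depends only on their labels, and a vertex with label $0$ has no such neighbor. Let $E_t\in\F^{L_1\times L_2}$ record this adjacency.

A large class of $F_i$ either lies in a large class of $F_t$ or has no neighbor in $Z_t$. Hence vertices with the same label under $\ell_i$ have the same label under $\ell_t$. This defines maps $\mu_i\colon L_i\cup\{0\}\to L_t\cup\{0\}$ with $\mu_i(0)=0$ and $\ell_t=\mu_i\circ\ell_i$ on $F_i$. We call all these objects the \emph{natural} ones of $F$.

\begin{lemma}\label{lem:natural}
The constant $C$ can be chosen such that, for every solution and every node $t$, the graph $\Gamma_t$ is a frame, $M_t$ is sparse, and $\tau_t$ is admissible. At inner nodes, $E_t$ is sparse as well.
\end{lemma}
\begin{proof}
The classes have distinct non-empty neighborhoods in $Q_t$, so there are $O(k)$ of them by Lemma~\ref{lem:nbh}. A small class contributes fewer than $h$ pins. A large class has fewer than $h$ neighbors in $Z_t$, because $G[F]$ has no $K_{h,h}$. So there are $O(k)$ labels and ports.

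Keep one vertex for each label. Then $\Gamma_t$ and the bipartite graphs of $M_t$ and $E_t$ become subgraphs of $G[F]$ on $O(k)$ vertices, so they have $O(k)$ edges. None of these bounds depends on $C$, and we choose $C$ to exceed their constants. The inverse of the isomorphism $Y_t/R_t\to\F^{Q_t}$ shows that $\tau_t$ is admissible.
\end{proof}

\section{Merging two subtrees}\label{sec:merge}

Fix an inner node $t$ with children $1$ and $2$. A vector of $U_i$ has coordinates in $V\setminus V_t$ and coordinates in $V_{3-i}$. Restricting to each part gives linear maps
\[
\varphi_i\colon U_i\to U_t,\qquad \psi_i\colon U_i\to W_i,
\]
where $W_i$ is the row space of $A[V_i,V_{3-i}]$. We have $\varphi_i(a_i(v))=a_t(v)$.

The spaces $W_1$ and $W_2$ have the same dimension $\rho$. The formula
\[
\langle x^{\mathsf T}A[V_1,V_2],\;y^{\mathsf T}A[V_2,V_1]\rangle=x^{\mathsf T}A[V_1,V_2]\,y
\]
defines a non-degenerate pairing between them. For $u\in V_1$ and $v\in V_2$ it satisfies $\langle\psi_1a_1(u),\psi_2a_2(v)\rangle=A[u,v]$. Put $\kappa=k-\rho$. Since $\psi_i$ is onto, its kernel has dimension at most $\kappa$.

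\subsection{Boxes}

\begin{definition}
A \emph{box} consists of templates $\sigma_1,\sigma_2$ at the children and an admissible template $\tau$ at $t$, with label sets $L_1,L_2,L$, a matrix $E\in\F^{L_1\times L_2}$, and maps $\mu_i\colon L_i\cup\{0\}\to L\cup\{0\}$ with $\mu_i(0)=0$. We require the following for all labels, including $0$.
\begin{itemize}
\item[(B1)] If $x$ lies in coset $j$ of $\sigma_1$ and $y$ lies in coset $j'$ of $\sigma_2$, then $\langle\psi_1x,\psi_2y\rangle=E[j,j']$.
\item[(B2)] The map $\varphi_i$ sends coset $j$ of $\sigma_i$ into coset $\mu_i(j)$ of $\tau$.
\end{itemize}
The box \emph{covers} a solution $F$ if its label sets, its matrix, and its maps are the natural ones of $F$, and if $\tau=\tau_t$, $\tau_1\le\sigma_1$, and $\tau_2\le\sigma_2$.
\end{definition}

\begin{lemma}\label{lem:cover}
In time $2^{k^2+O(k\log k)}n^{O(1)}$ we can list $2^{k^2+O(k\log k)}$ boxes such that every solution is covered by one of them.
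\end{lemma}
\begin{proof}
We describe a procedure that makes choices, and we run it for all of them. A run is abandoned when a requirement fails.

\medskip\noindent\emph{Step 0: combinatorial data.}
Choose $L_1,L_2,L$ and $\mu_1,\mu_2$. Choose a sparse matrix $E\in\F^{L_1\times L_2}$, and a sparse matrix $M$ with rows indexed by $L$ and $q\le k$ columns. Let $g$ be the rank of $E$. Choose non-negative integers $s_1,s_2,d,y_1,y_2$ with
\begin{equation}\label{eq:dims}
s_1+s_2+d=\rho,\qquad g\le d,\qquad y_1+y_2\le k,\qquad y_i\le\kappa+s_i+g .
\end{equation}
For $i=1,2$, choose a list of $y_i$ labels from $L_i\cup\{0\}$, with repetitions allowed. This step has $2^{O(k\log k)}$ outcomes.

\medskip\noindent\emph{Step 1: the cut between the children.}
Choose a subspace $S_1\subseteq W_1$ of dimension $s_1$, and a subspace $S_2\subseteq S_1^\perp\subseteq W_2$ of dimension $s_2$. The spaces $S_2^\perp/S_1$ and $S_1^\perp/S_2$ have dimension $d$, and the pairing between them is non-degenerate.

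Let $E[J_1,J_2]$ be the first invertible $g\times g$ submatrix of $E$. Choose linearly independent elements $e^1_j\in S_2^\perp/S_1$ for $j\in J_1$. Then choose $e^2_{j'}\in S_1^\perp/S_2$ for $j'\in J_2$, subject to
\begin{equation}\label{eq:pair}
\langle e^1_j,e^2_{j'}\rangle=E[j,j']
\end{equation}
for all $j\in J_1$. Each $e^2_{j'}$ ranges over an affine space of dimension $d-g$.

For $j\notin J_1$, write row $j$ of $E$ as a sum of rows in $J_1$, and let $e^1_j$ be the corresponding sum. Define the other $e^2_{j'}$ from the columns in the same way. In particular, $e^i_0$ is the zero coset $S_i$. By bilinearity, \eqref{eq:pair} now holds for all labels. This step makes at most $16\cdot2^\alpha$ choices, where
\[
\alpha=s_1(s_2+d)+s_2d+gd+g(d-g).
\]

\medskip\noindent\emph{Step 2: a basis for the outer cut.}
For each entry $j$ in the list of side $i$, choose a vector $x\in\psi_i^{-1}(e^i_j)$. There are at most $2^{\kappa+s_i}$ such vectors. So this step makes at most $2^\gamma$ choices, where
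\[
\gamma=y_1(\kappa+s_1)+y_2(\kappa+s_2).
\]

\medskip\noindent\emph{Step 3: the output.}
We require that the $y_1+y_2$ vectors $\varphi_i(x)$ are linearly independent. Let $Y$ be their span. Let $\theta\colon Y\to\F^q$ be the linear map that sends $\varphi_i(x)$ to $M_{\mu_i(j)}$, where $j$ is the entry for which $x$ was chosen. We require that $\theta$ is onto.

Let $\tau$ have the subspace $\ker\theta$ and the cosets $c_j=\theta^{-1}(M_j)$. It is admissible, by the inverse of the isomorphism $Y/\ker\theta\to\F^q$. For $j\in L_i\cup\{0\}$, let coset $j$ of $\sigma_i$ be
\[
\psi_i^{-1}(e^i_j)\cap\varphi_i^{-1}(c_{\mu_i(j)}).
\]
We require that these sets are non-empty. The set for $j=0$ is a subspace, and the others are then cosets of it. Condition (B1) follows from \eqref{eq:pair}, and (B2) holds by definition. We output this box.

\medskip\noindent\emph{The number of runs.}
Put $s=s_1+s_2$. We have $2gd-g^2\le d^2$, and \eqref{eq:dims} gives $y_i\le\kappa+s_i+d$. Therefore
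\begin{align*}
\alpha&\le s_1s_2+sd+d^2,\\
\gamma&=\kappa(y_1+y_2)+s_1y_1+s_2y_2\le\kappa k+\kappa s+s_1^2+s_2^2+sd .
\end{align*}
Using $s_1s_2+s_1^2+s_2^2\le s^2$ and $s\le s+d=\rho$, we obtain
\[
\alpha+\gamma\le(s+d)^2+\kappa s+\kappa k\le\rho^2+\kappa\rho+\kappa k=k^2 .
\]
So there are $2^{k^2+O(k\log k)}$ runs. All choices can be enumerated, and each run carried out, by linear algebra with polynomial overhead.

\medskip\noindent\emph{Every solution is covered.}
Let $F$ be a solution. In Step~0 take its natural label sets and maps, together with $E=E_t$ and $M=M_t$. Let $Y'_i$ be the span of $\{\psi_ia_i(v):v\in F_i\}$. Let $S_i$ consist of the vectors in $Y'_i$ that are orthogonal to $Y'_{3-i}$, that is, those that vanish on $F_{3-i}$.

Restriction to $F_{3-i}$ identifies $Y'_i/S_i$ with the row space of $A[F_i,F_{3-i}]$. The matrix $A[F_1,F_2]$ arises from $E$ by repeating rows and columns and adding zero rows and columns. So it has rank $g$, and $\dim Y'_i=s_i+g$. Since $Y'_1\subseteq S_2^\perp$, we get $g\le d$.

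Put $e^i_j=\psi_ia_i(v)+S_i$ for a vertex $v\in F_i$ with label $j$. By the identification above, the $e^1_j$ satisfy exactly the linear relations of the rows of $E$, and the $e^2_{j'}$ exactly those of the columns. They also satisfy \eqref{eq:pair}. Hence Step~1 can produce them.

Next, pick vertices $v\in F_t$ whose vectors $a_t(v)$ form a basis of $Y_t$. Let $y_i$ of them lie in $F_i$, so that $y_1+y_2\le k$. The vectors $a_i(v)$ of these $y_i$ vertices are independent, because their images under $\varphi_i$ are. They lie in $\psi_i^{-1}(Y'_i)$, which has dimension at most $\kappa+s_i+g$. This proves \eqref{eq:dims}. We list the labels of the picked vertices in Step~0, and we choose their vectors $a_i(v)$ in Step~2.

Then $Y=Y_t$, and $\theta$ agrees on a basis with restriction to $Q_t$. So $\theta$ is onto and $\tau=\tau_t$. A vector in $R_i$ lies in the span of $a_i(F_i)$ and vanishes on $Z_i=F_{3-i}\cup Z_t$. Thus $\psi_i$ maps it into $S_i$, and $\varphi_i$ maps it into $R_t$. Finally, if $v\in F_i$ has label $j$, then $a_i(v)$ lies in coset $j$ of $\sigma_i$. So these cosets are non-empty, and $\tau_i\le\sigma_i$.
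\end{proof}

\subsection{Exchanging partial solutions}

Given a box, the \emph{union} of labeled sets $P_1\subseteq V_1$ and $P_2\subseteq V_2$ is the set $P_1\cup P_2$ in which every label $j$ of side $i$ is replaced by $\mu_i(j)$.

\begin{lemma}\label{lem:exchange}
Suppose that a box covers a solution $F$. For $i=1,2$, let $X_i\subseteq V_i$ be a $\Gamma_i$-labeled set that fits $\sigma_i$, such that $H_{\Gamma_i}(X_i)$ is equivalent to $H_{\Gamma_i}(F_i)$. Then their union $X$ is $\Gamma_t$-labeled and fits $\tau_t$, and $H_{\Gamma_t}(X)$ is equivalent to $H_{\Gamma_t}(F_t)$.
\end{lemma}
\begin{proof}
We first record two facts about the natural labels.
\begin{itemize}
\item[(i)] \emph{Each pin of $\Gamma_t$ is the image of exactly one label of the two children, and that label is a pin.} Indeed, the pin labels a single vertex of $F_t$. Every non-zero label of a child is used, a bundle is used at least twice, and $\mu_i(0)=0$.
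\item[(ii)] \emph{Each port $z$ of $\Gamma_i$ is a pin of $\Gamma_{3-i}$ or a port of $\Gamma_t$.} Indeed, $z$ is adjacent to a large class of $F_i$. If $z\in F_{3-i}$, then the class of $z$ is completely joined to that large class. It is therefore small, since $G[F]$ has no $K_{h,h}$. If $z\in Z_t$, then the large class lies in a large class of $F_t$ that is adjacent to $z$.
\end{itemize}

Let $P_i\in\{F_i,X_i\}$ for $i=1,2$, and let $P$ be their union. Each $P_i$ fits $\sigma_i$. By (B2), $P$ fits $\tau_t$. By (B1), the edges between $P_1$ and $P_2$ are given by the labels through $E_t$. So the edges among the pins of the two children are prescribed by $\Gamma_1$, $\Gamma_2$, and $E_t$, and they are the same as in $F$. With (i), this shows that $P$ is $\Gamma_t$-labeled.

In $H_{\Gamma_t}(P)$, the ports adjacent to a vertex of $P_i$ are also determined by its label. Hence the pins of $\Gamma_1$, the pins of $\Gamma_2$, and the ports of $\Gamma_t$ together induce the same graph as they do in $G[F]$.

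Fix a graph $K$ compatible with $H_{\Gamma_t}(F_t)$, and put $D(P_1,P_2)=H_{\Gamma_t}(P)\oplus K$. By (ii), we can regard each port of $\Gamma_1$ as a vertex of $D(P_1,P_2)$ outside $P_1$.

Consider a vertex $v\in P_1$ that is not a pin of $\Gamma_1$. By (i) it is not a pin of $\Gamma_t$, so it is not adjacent to an inner vertex of $K$. If its label is $0$, it has no neighbor outside $P_1$. If its label is a bundle $j$, then by (ii) every label $j'$ with $E_t[j,j']=1$ is a pin of $\Gamma_2$. So all neighbors of $v$ outside $P_1$ are pins of $\Gamma_2$ or ports of $\Gamma_t$, and they are determined by $j$. As in $F$, they are exactly the ports adjacent to $j$ in $\Gamma_1$.

Let $K'$ be $D(P_1,P_2)$ without the vertices of $P_1$ that are not pins of $\Gamma_1$. Give it the pins and ports of $\Gamma_1$ as its boundary. We have shown that $K'$ is compatible with $H_{\Gamma_1}(P_1)$ and that
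\[
D(P_1,P_2)=H_{\Gamma_1}(P_1)\oplus K'.
\]
The graph $K'$ does not depend on $P_1$, since the neighbors of a pin in $K'$ are determined by its label. Hence $D(X_1,P_2)\in\cC$ if and only if $D(F_1,P_2)\in\cC$. The same argument applies to side $2$. Exchanging first $F_1$ and then $F_2$ shows that $D(X_1,X_2)\in\cC$ if and only if $D(F_1,F_2)\in\cC$.
\end{proof}

\section{Algorithm}\label{sec:algo}

For each node $t$ we keep a table $T_t$. It is indexed by triples $(\Gamma,\tau,\zeta)$, where $\Gamma$ is a frame, $\tau$ is an admissible template at $t$ with the label set of $\Gamma$, and $\zeta$ is a signature for the boundary graph of $\Gamma$. An entry is empty or holds one labeled set. The non-empty entries are kept in a search tree.

To \emph{offer} a labeled set $X$ to $(\Gamma,\tau)$, we check that $X$ is $\Gamma$-labeled, that it fits $\tau$, and that $H_\Gamma(X)\in\cC$. If so, we compute the signature $\zeta$ of $H_\Gamma(X)$. We store $X$ in $T_t[\Gamma,\tau,\zeta]$ unless this entry already holds a set of at least the same weight.

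\begin{definition}
The tables are filled bottom-up. At a node $t$ we perform the applicable one of the first two steps, and then the third.
\begin{itemize}
\item \emph{Leaf.} Offer every labeled subset of $V_t$ to every pair $(\Gamma,\tau)$.
\item \emph{Inner node.} Go through all boxes from Lemma~\ref{lem:cover}, and through all frames $\Gamma',\Gamma'',\Gamma$ whose label sets are $L_1,L_2,L$, respectively. For every pair of non-empty entries $T_1[\Gamma',\sigma_1,\zeta']$ and $T_2[\Gamma'',\sigma_2,\zeta'']$, offer the union of the two stored sets to $(\Gamma,\tau)$.
\item \emph{Closure.} For $r=0,\dots,k-1$, go through all non-empty entries $T_t[\Gamma,\tau,\zeta]$ whose subspace $R$ has dimension $r$. For every $u\in U_t\setminus R$, offer the stored set to $(\Gamma,\tau')$, where $\tau'\ge\tau$ is the template with subspace $R+\{0,u\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:time}
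All tables can be computed in time $2^{k^2+O(k\log k)}n^{O(1)}$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sig} and~\ref{lem:count}, a table has $2^{k^2+O(k\log k)}$ entries, and an offer takes time $2^{O(k\log k)}n^{O(1)}$. At a leaf we have $\dim U_t\le1$, so there are $2^{O(k\log k)}$ offers. At an inner node there are $2^{O(k\log k)}$ offers for each of the $2^{k^2+O(k\log k)}$ boxes. The closure makes at most $2^k$ offers per entry, and it creates only admissible templates by Lemma~\ref{lem:count}. There are $O(n)$ nodes.
\end{proof}

\begin{lemma}\label{lem:correct}
Let $F$ be a solution, let $t$ be a node, and let $\zeta_t$ be the signature of $H_{\Gamma_t}(F_t)$. For every template $\tau\ge\tau_t$, the entry $T_t[\Gamma_t,\tau,\zeta_t]$ holds a set of weight at least $w(F_t)$.
\end{lemma}
\begin{proof}
We use induction over the tree. It suffices to prove the claim for $\tau=\tau_t$ before the closure step. Indeed, every $\tau\ge\tau_t$ is reached from $\tau_t$ by enlarging the subspace one dimension at a time. The closure handles these enlargements in order, and they preserve fitting and do not change the signature.

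At a leaf, $F_t$ itself is offered to $(\Gamma_t,\tau_t)$. At an inner node, take a box that covers $F$. Since $\sigma_i\ge\tau_i$, by induction the entry $T_i[\Gamma_i,\sigma_i,\zeta_i]$ holds a set $X_i$ with $w(X_i)\ge w(F_i)$. The sets $X_1$ and $X_2$ satisfy the assumptions of Lemma~\ref{lem:exchange}, and their union is offered to $(\Gamma_t,\tau_t)$. By that lemma it passes all checks and has signature $\zeta_t$. Its weight is at least $w(F_1)+w(F_2)=w(F_t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute all tables, take a heaviest set $X$ stored at the root, and output $V\setminus X$. Every stored set is a solution, because $G[X]$ is a subgraph of $H_\Gamma(X)\in\cC$. By Lemma~\ref{lem:correct}, $X$ is at least as heavy as every solution. Lemma~\ref{lem:time} gives the running time.
\end{proof}

\section{Lower bound}\label{sec:lower}

In this section every graph in $\cF$ is $2$-connected and has at least three vertices. Then $\cC$ contains all forests, and a graph lies in $\cC$ if and only if all its blocks do. Let $\Phi$ be a Boolean formula of size $m$ with $N$ variables. We may assume that $N$ exceeds any fixed constant.

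\subsection{Assignments as invertible matrices}

Let $k$ be the smallest positive integer with $k(k-3\nu-1)\ge N$, where $\nu=\lceil\log_2k\rceil$. Then $k^2=N+O(\sqrt N\log N)$. Place the variables at distinct positions $(r,i)$ of a $k\times k$ matrix, with row $r>3\nu$ and $r\ne i$.

The \emph{tag} of column $i$ is the $\nu$-bit representation of $i-1$, written three times. Let $\cB_i$ be the set of non-zero vectors in $\F^k$ whose first $3\nu$ coordinates agree with this tag, except possibly in coordinate $i$. Two tags differ in at least three coordinates, so the sets $\cB_i$ are pairwise disjoint.

\begin{lemma}\label{lem:matrix}
For every assignment there is an invertible $k\times k$ matrix whose $i$th column lies in $\cB_i$ for all $i$, and which holds the value of each variable at its position.
\end{lemma}
\begin{proof}
Fill in all off-diagonal entries according to the tags and the assignment, with zeros at unused positions. Choose the diagonal entries in order so that every leading principal minor equals $1$. This is possible because each such minor is an affine function of its last diagonal entry, whose coefficient is the previous minor. The columns of the resulting matrix are non-zero.
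\end{proof}

By the theorems of Spira~\cite{Spira} and Barrington~\cite{Barr}, we can convert $\Phi$ in polynomial time into a sequence of $m^{O(1)}$ \emph{steps}. Each step reads one variable and, depending on its value, applies a permutation to a state in $[5]$. Starting from state $1$, the final state differs from $1$ if and only if the assignment satisfies $\Phi$.

The \emph{column} $i_s$ of step $s$ is the column of its variable. We insert idle steps, which have a column but keep the state. We do this so that every column belongs to some step, consecutive steps have different columns, and the last step is idle. For $b\in\cB_{i_s}$ and $q\in[5]$, let $\mathrm{next}_s(b,q)$ be the state after step $s$ when the state before it is $q$ and the variable is read from $b$.

\subsection{Construction}

Let $p$ be the largest integer with $K_{p,h}\in\cC$. Then $1\le p<h$.

\begin{definition}
A \emph{selector} consists of a non-empty set $O$ of vertices, called \emph{options}, and of $|O|$ disjoint \emph{guards}. A guard is a copy of $K_{p-1,h}$ whose side of size $h$ is completely joined to $O$. The \emph{quota} of the selector is its number of guard vertices plus one.
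\end{definition}

\begin{lemma}\label{lem:selector}
Whatever edges there are among the options, a solution contains at most as many vertices of a selector as its quota. In case of equality, it contains all guard vertices and exactly one option.
\end{lemma}
\begin{proof}
Two options and a whole guard contain $K_{p+1,h}\notin\cC$. So a solution with at least two options misses a vertex in each of the $|O|$ guards, and it stays below the quota. The cases of one option and of no option are immediate.
\end{proof}

Let $H\in\cF$ have as few edges as possible, and let $uv$ be an edge of $H$. Then $H-uv$ is connected. It lies in $\cC$ because it has fewer edges than every member of $\cF$. The graph $G$ consists of the following parts.

\begin{itemize}
\item \emph{Anchors.} Take copies $H_1,\dots,H_k$ of $H-v$, and identify their copies of $u$ into one vertex, the \emph{root}.
\item \emph{Writers.} For each $i\in[k]$ take a selector with one option for each pair $(x,y)\in\F^k\times\F^k$ with $x\cdot y=1$. Join each of its options to the copies in $H_i$ of the neighbors of $v$ other than $u$. Thus $H_i$ together with any one of these options is a copy of $H-uv$.
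\item \emph{Readers.} For each step $s$ take a selector with one option for each pair $(b,q)\in\cB_{i_s}\times[5]$. For the first step we keep only the options with $q=1$, and for the last step only those with $q\ne1$.
\item \emph{Conflict edges.} Join an option $(b,q)$ of step $s$ to an option $(b',q')$ of step $s+1$ if $\mathrm{next}_s(b,q)\ne q'$.
\end{itemize}

We lay out the vertices as follows. The root comes first. Then, for $i=1,\dots,k$, come the other vertices of $H_i$ and the $i$th writer selector. Then come the reader selectors in the order of their steps. Within a selector, the guards come one after another, followed by the options.

Finally, give every vertex $z$ two vectors $x(z),y(z)\in\F^k$. A writer option $(x,y)$ has $x(z)=x$ and $y(z)=y$. A reader option $(b,q)$ has $x(z)=0$ and $y(z)=b$. For all other vertices both vectors are zero.

\begin{itemize}
\item \emph{Linear edges.} Whenever $z$ precedes $z'$ in the layout and $x(z)\cdot y(z')=1$, join $z$ and $z'$.
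\end{itemize}

This rule also applies to two options of the same selector. That is harmless by Lemma~\ref{lem:selector}, and it keeps the width small. The \emph{target} is the number of anchor vertices plus the sum of all quotas.

\begin{lemma}\label{lem:width}
The graph $G$ can be constructed in time $2^{O(k)}m^{O(1)}$, and its layout has width $k+O(1)$.
\end{lemma}
\begin{proof}
There are $m^{O(1)}$ selectors, each with $O(4^k)$ vertices. This gives the time bound.

A linear edge joins a writer option to another option, and no other edge does. So the matrix of a prefix cut is the sum of the matrix of the linear edges and the matrix of the other edges. The first has entries $x(z)\cdot y(z')$, and therefore rank at most $k$. In the second, a non-zero row belongs to one of the following:
\begin{itemize}
\item the root, a vertex of one graph $H_i$, or a vertex of the one guard that is split by the cut;
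\item a guard of one selector that lies entirely in the prefix, and all these non-zero rows are equal;
\item an option of one of two consecutive steps, and such a row is determined by the step $s$ and the value of $\mathrm{next}_s$.
\end{itemize}
So the second matrix has $O(1)$ distinct rows.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:complete}
If $\Phi$ is satisfiable, then $G$ has a solution whose size is the target.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:matrix} to a satisfying assignment. Let $b_1,\dots,b_k$ be the columns of the matrix, and let $x_1,\dots,x_k$ be the rows of its inverse. Then $x_i\cdot b_j=1$ if and only if $i=j$. Take all anchors and guards. From the $i$th writer selector take $(x_i,b_i)$. From the selector of step $s$ take $(b_{i_s},q_s)$, where $q_s$ is the state before step $s$. These options exist, and the resulting set has the target size.

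The chosen writers are pairwise non-adjacent, and so are the chosen readers. The reader of step $s$ is adjacent to exactly one chosen writer, the one with index $i_s$. Hence every block of the induced subgraph is a single edge, or lies in a copy of $H-uv$ or of $K_{p,h}$. All these graphs are in $\cC$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has a solution whose size is at least the target, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:selector}, the solution contains all anchors and exactly one option of each selector. Let $z_i=(x_i,y_i)$ be the $i$th chosen writer. We claim:
\begin{itemize}
\item[$(*)$] For $i\ne j$, there is no path from $z_i$ to $z_j$ all of whose inner vertices are chosen readers. In particular, $z_i$ and $z_j$ are not adjacent.
\end{itemize}
Otherwise, extend such a path from $z_j$ to the root inside the connected graph formed by $H_j$ and $z_j$. The result joins $z_i$ to the root and is internally disjoint from the copy of $H-uv$ formed by $H_i$ and $z_i$. So the solution contains a subdivision of $H$, a contradiction.

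By $(*)$ we have $x_i\cdot y_j=0$ for $i<j$, while $x_i\cdot y_i=1$. The matrix $(x_i\cdot y_j)_{i,j}$ is thus triangular with unit diagonal, and $x_1,\dots,x_k$ form a basis.

Let $(b,q)$ be a chosen reader. Since $b\ne0$, it is adjacent to at least one $z_i$. By $(*)$ it is adjacent to exactly one. So $b$ is one of the $k$ vectors of the dual basis. Every column belongs to some step, so each of the $k$ disjoint sets $\cB_i$ contains a vector of the dual basis. Hence each contains exactly one, say $b_i$, and every chosen reader of column $i$ uses $b_i$. Define an assignment by reading each variable from its position in the matrix with columns $b_1,\dots,b_k$.

Consecutive steps have different columns. Their chosen readers therefore use different vectors of the dual basis and are adjacent to different writers. By $(*)$ there is no conflict edge between them. So the chosen states form the run of the program on our assignment. This run starts in state $1$. The last step is idle and its state differs from $1$, so the assignment satisfies $\Phi$.
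\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Construct $G$ and its layout, and run the assumed algorithm. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, $\Phi$ is satisfiable if and only if some solution reaches the target. By Lemma~\ref{lem:width}, the total time is
\[
2^{c(k+O(1))^2}\cdot2^{O(k)}m^{O(1)}=2^{cN+O(\sqrt N\log N)}m^{O(1)}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that \FMD\ can be solved in time $2^{k^2+O(k\log k)}n^{O(1)}$ given a rank decomposition of width $k$. Under Formula-SETH, the leading constant is optimal for \FVS, for \textsc{Vertex Planarization}, and for every other family of $2$-connected forbidden minors. For these problems, general rank decompositions have the same leading constant as linear layouts.

Several questions remain. The constant is open for families that contain a graph which is not $2$-connected, most notably for \textsc{Vertex Cover}. It is also open for \textsc{Dominating Set} and \textsc{Steiner Tree}, where solutions need not induce sparse graphs and Lemma~\ref{lem:natural} does not apply. Finally, can the term $O(k\log k)$ in the exponent be reduced to $O(k)$ for \FVS?

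\end{document}
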